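\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calH}{\mathcal H}
\newcommand{\calF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\newcommand{\eps}{\varepsilon}

\title{Induced universal graphs for bounded-degree graphs:\\ the optimal dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2\le\Delta\le(n-1)/2$ and $M=\exp\big(\frac{n-1}2h(\frac{\Delta}{n-1})\big)$, where $h$ is the entropy function. We prove that some graph with $(1+O(\Delta^{-1/3}))M$ vertices has every $n$-vertex graph of maximum degree at most $\Delta$ as an induced subgraph. This removes a factor of at least $n$ from a recent bound of Rotbart and settles a question he left open.

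Counting regular graphs shows that $\Omega(M/\sqrt\Delta)$ vertices are needed. We prove that this is not the truth: for $\Delta\le n^{1/(\log\log n)^2}$ one needs $\Omega(M)$ vertices. In this range, and in particular for every fixed $\Delta$, the minimum is therefore $\Theta((en/\Delta)^{\Delta/2})$ with absolute implied constants.
\end{abstract}

\section{Introduction}

A graph is \emph{induced universal} for a family $\calH$ if each member of $\calH$ is isomorphic to one of its induced subgraphs. We write $g_v(\calH)$ for the least order of such a graph. The notion goes back to Rado \cite{rado}. As Kannan, Naor and Rudich \cite{knr} observed, $\lceil\log_2 g_v(\calH)\rceil$ is also the least number of bits in distinct vertex labels from which adjacency can be decided. The standard lower bound comes from counting: a graph with $\ell$ vertices induces at most $\ell^n$ labelled $n$-vertex graphs. For the family of all $n$-vertex graphs this gives Moon's bound $2^{(n-1)/2}$ \cite{moon}. It was matched up to a constant factor by Alstrup, Kaplan, Thorup and Zwick \cite{aktz}, and asymptotically by Alon \cite{alon}.

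Our subject is the family $\calH(n,\Delta)$ of $n$-vertex graphs whose degrees are at most $\Delta$. For fixed $\Delta\ge2$, Butler \cite{butler} proved $g_v(\calH(n,\Delta))=\Omega(n^{\Delta/2})$, with a matching upper bound for even $\Delta$. After progress by Esperet, Labourel and Ochem \cite{elo}, Alon and Nenadov \cite{an} proved
\begin{equation}\label{eq:an}
g_v(\calH(n,\Delta))\le c_\Delta n^{\Delta/2}\qquad\text{for every }\Delta\ge2 .
\end{equation}
Their construction gives $c_\Delta=O(\Delta)^\Delta$. To discuss the dependence on $\Delta$, assume $2\le\Delta\le(n-1)/2$ and put
$$
p=\frac{\Delta}{n-1},\qquad M=M(n,\Delta)=p^{-\Delta/2}(1-p)^{-(n-1-\Delta)/2}.
$$
For $\Delta\le\sqrt n$ we have $M=\Theta((en/\Delta)^{\Delta/2})$. The enumeration of regular graphs (Theorem \ref{thm:count} below) yields
\begin{equation}\label{eq:counting}
g_v(\calH(n,\Delta))=\Omega\big(M/\sqrt\Delta\,\big).
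\end{equation}

Upper bounds for growing $\Delta$ were given by Adjiashvili and Rotbart \cite{ar} and by Abrahamsen, Alstrup, Holm, Knudsen and St\"ockel \cite{aahks}. Very recently, Rotbart \cite{rotbart} showed that a binomial random graph with $O(nM)$ vertices is induced universal for $\calH(n,\Delta)$ if $\Delta\ge20\log n$, and that $O(n^3M)$ vertices suffice if $\Delta\ge6$. He also obtained the bound $O(M)$ for $\Delta\ge20\log n$ and graphs whose large induced subgraphs have few automorphisms, and left open whether it extends to the whole family. We show that it does, for every $\Delta$, and with a constant tending to $1$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for all $2\le\Delta\le(n-1)/2$,
$$
g_v(\calH(n,\Delta))\le\big(1+C\Delta^{-1/3}\big)M .
$$
\end{theorem}

This leaves a factor $\sqrt\Delta$ between the two bounds. Our second result shows that for moderate degrees it is the counting bound that has to move.

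\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that for all $2\le\Delta\le n^{0.49}$,
$$
g_v(\calH(n,\Delta))\ge c\,\Delta^{-C(\log\log n)^2/\log n}\,M .
$$
\end{theorem}

\begin{corollary}\label{cor}
If $n$ is large and $2\le\Delta\le n^{1/(\log\log n)^2}$, then, with absolute implied constants,
$$
g_v(\calH(n,\Delta))=\Theta\big((en/\Delta)^{\Delta/2}\big).
$$
\end{corollary}

Thus for every fixed $\Delta$ and $n\to\infty$, the best constant in \eqref{eq:an} is $\Theta((e/\Delta)^{\Delta/2})$. The optimal label length is determined up to $O(1)$ bits in the range of Corollary \ref{cor}, and up to $O((\log\log n)^2)$ bits for all $\Delta\le n^{0.49}$. For larger $\Delta$ we do not improve \eqref{eq:counting}. Unlike the graph of Alon and Nenadov, ours is not explicit.

Section \ref{sec:overview} outlines both arguments and Section \ref{sec:prelim} collects the tools. We build the universal graph in Section \ref{sec:construction} and prove Theorem \ref{thm:upper} in Section \ref{sec:upper}. Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower} and ends with what remains open.

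\medskip\noindent\textbf{Notation.} Logarithms are natural, $[n]=\{1,\dots,n\}$, and $h(x)=-x\log x-(1-x)\log(1-x)$. All implied constants are absolute. We write $N(v)$ for the neighbourhood of $v$ in the graph called $H$. A \emph{$\rho$-random} subset contains each element independently with probability $\rho$. Entropy and mutual information are denoted by $\Ent$ and $\Inf$.

\section{Overview of the proofs}\label{sec:overview}

The quantity $M$ is the order at which a random graph of density $p$ is expected to contain one labelled induced copy of a given $\Delta$-regular graph. Our upper bound follows the plan of Alon \cite{alon}: a second moment estimate, then Talagrand's inequality, with symmetric graphs treated separately. The basic overlap estimate at density $p$ appears in \cite{rotbart}, where it is also shown that a random graph alone needs $\Omega(\Delta M)$ vertices to contain disjoint copies of $K_{\Delta+1}$.

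We show that only two local structures stand in the way: small sets that are almost $\Delta$-regular, and pairs of vertices with almost equal neighbourhoods. The former are deleted and the latter are contracted. The vertices involved are mapped to a negligible part of the host, where they can afford to record the lost edges explicitly. If there are many contractions, the graph shrinks and the second moment has room to spare. If there are few, we bound the number of automorphisms by a random distinguishing set, an idea of Babai \cite{babai}.

For the lower bound, embed a random $\Delta$-regular graph into a host with $\ell$ vertices, and let $X_v$ be the image of $v$. The counting bound is the inequality $\Ent(X_1,\dots,X_n)\le n\log\ell$, and we show that it is wasteful because the $X_v$ are correlated. We reveal them in random order, as in Radhakrishnan's proof of Br\'egman's theorem \cite{radha}. A revealed vertex $u$ has a known number of unrevealed neighbours, so the events that it is adjacent to two given unrevealed vertices are negatively correlated. When $m$ vertices remain, each such $u$ should contribute $1/(2m)$ to the loss. Summing over $u$, and over $m$ from $n/\Delta$ to $n$, gives the required $\frac n2\log\Delta$.

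There are two difficulties. First, the contributions of different $u$ need not add up. To make them do so we reveal extra information, in two ways. One makes the unknown parts of the neighbourhoods spread, as in \cite{alwz,gpw}. The other reveals a few random adjacencies, in the spirit of \cite{rt}. Second, this information might determine all the edges at $u$, in which case $u$ contributes nothing. A compression argument shows that this is rare, essentially because $X_u$ has room for only half of the edges at $u$.

\section{Preliminaries}\label{sec:prelim}

We repeatedly use the estimates
\begin{equation}\label{eq:M}
\frac\Delta2\log\frac1p\le\log M\le\frac\Delta2\log\frac ep
\qquad\text{and}\qquad
\log n=O\Big(\frac{\log\Delta}{\Delta}\log M\Big).
\end{equation}
The second follows from the first, as $\log n\le\log(2\Delta)+\log(1/p)$ and $p\le1/2$.

\subsection{Probabilistic tools}

\begin{theorem}[Talagrand \cite{tal}]\label{thm:tal}
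Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose that for each $\omega\in\mathcal B$ there is a non-negative vector $a$ with $\|a\|_2\le\theta$ such that $\sum_{e:\,\omega_e\ne\omega'_e}a_e\ge1$ for all $\omega'\in\mathcal A$. Then $\Pr[\mathcal A]\Pr[\mathcal B]\le e^{-1/(4\theta^2)}$.
\end{theorem}

Let $P$ be the joint law of two finitely supported random variables $X,Y$, and let $Q$ be the product of their laws. For every $f\ge0$ that is positive on the support of $P$, Jensen's inequality and $\log x\le x-1$ give
\begin{equation}\label{eq:dv}
\Inf(X;Y)\ge\E_P\log f-\log\E_Qf\ge\E_P\log f+\E_Q(1-f).
\end{equation}

\subsection{Regular graphs}

\begin{theorem}[McKay and Wormald \cite{mw1,mw2}, Liebenau and Wormald \cite{lw}]\label{thm:count}
If $2\le\Delta\le(n-1)/2$ and $n\Delta$ is even, then the number of $\Delta$-regular graphs on $[n]$ is
$$
\big(\sqrt2\,e^{1/4}+o(1)\big)M^{-n}\binom{n-1}{\Delta}^{n}\qquad\text{as }n\to\infty .
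$$
\end{theorem}

By Stirling's formula, $\binom{n-1}\Delta=\Theta(M^2/\sqrt\Delta)$. This gives \eqref{eq:counting}, after deleting a vertex if $n$ is odd.

\begin{lemma}\label{lem:family}
Let $n$ be large and even, and let $2\le\Delta\le2n^{0.49}$. There is a family $\calF$ of $\Delta$-regular graphs on $[n]$ with
$$
\log|\calF|\ge n\big(\log M-\tfrac12\log\Delta-O(1)\big),
$$
each of which has at most $8\Delta^4$ four-cycles and no two vertices with more than $100$ common neighbours.
\end{lemma}

\begin{proof}
We use a standard switching. Suppose a $\Delta$-regular graph contains a given set $E$ of at most $202$ edges, and let $ab\in E$. There are at least $n\Delta/2$ oriented edges $xy\notin E$ with no end adjacent to $a$ or $b$. Replacing $ab,xy$ by $ax,by$ gives a regular graph containing $E\setminus\{ab\}$, and each such graph arises in at most $\Delta^2$ ways. By induction, a uniformly random $\Delta$-regular graph contains $E$ with probability at most $(2\Delta/n)^{|E|}$.

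So it has at most $2\Delta^4$ four-cycles on average, and it contains $K_{2,101}$ with probability at most $n^2(4\Delta^2/n)^{101}=o(1)$. Hence at least half of the graphs counted in Theorem \ref{thm:count} are as required.
\end{proof}

\section{The construction}\label{sec:construction}

In view of \eqref{eq:an}, in proving Theorem \ref{thm:upper} we may assume that $\Delta$, and hence $n$, exceeds a large absolute constant. Put $\eps=\Delta^{-1/3}$. We speak of the \emph{sparse case} if $\Delta<n^{1/10}$, and of the \emph{dense case} otherwise.

Let $F$ be a random graph with edge probability $p$ on the union of disjoint sets $U_1,U_2$, where
$$
|U_1|=\lceil e^\eps M\rceil+n,\qquad |U_2|=\lceil M^{2/3}\rceil+n .
$$
The graph $\Gamma$ has two kinds of vertices, and each vertex has a \emph{base} and a \emph{name}. The \emph{plain} vertices are the elements of $U_1$. Each is its own base, and their names are $n+1,\dots,n+|U_1|$. The \emph{special} vertices are the tuples $(y,i,q,R,J)$, with base $y$ and name $i$, where
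\begin{itemize}
\item $i\in[n]$, $2\le q\le n^4$, and $R\subseteq\mathbb Z_q$ has at most $3\sqrt\Delta$ elements;
\item either $y\in U_2$ and $J=\emptyset$, or we are in the sparse case, $y$ is a dummy symbol $*$, and $J$ is a set of at most $\Delta$ integers of absolute value at most $n^{1/5}$.
\end{itemize}
Two distinct vertices are adjacent if at least one of the following holds:
\begin{enumerate}[(E1)]
\item their bases are adjacent in $F$;
\item one of them is $(y,i,q,R,J)$, and the name of the other, reduced modulo $q$, lies in $R$;
\item one of them is $(y,i,q,R,J)$, and the other is special with name in $i+J$.
\end{enumerate}

By \eqref{eq:M}, there are at most $n^5(n^4+1)^{3\sqrt\Delta}\le M^{0.1}$ choices of $(i,q,R)$. In the sparse case there are at most $(3n^{1/5})^\Delta\le M^{2/3}$ choices of $J$. So there are at most $M^{0.9}$ special vertices, and $|V(\Gamma)|=(1+O(\eps))M$.

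\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Fix $H\in\calH(n,\Delta)$. In the sparse case, a \emph{clump} is a non-empty set $Q\subseteq V(H)$ with
$$
|Q|\le n^{1/5}\qquad\text{and}\qquad\Delta|Q|-2e(H[Q])\le100 .
$$
Choose a maximal family of disjoint clumps; in the dense case choose none. Among the other vertices, choose a maximal family $V_2$ of disjoint pairs $\{u,u'\}$ with $|N(u)\triangle N(u')|\le\sqrt\Delta$. Let $V_1$ be the set of vertices in no chosen clump or pair.

Define a graph $G$ on $V_1\cup V_2$ by joining two elements if $H$ contains all possible edges between them (one, two or four). An injection $V(G)\to V(F)$ is \emph{admissible} if it maps $V_1$ into $U_1$ and $V_2$ into $U_2$.

\begin{claim}\label{cl:lift}
If $G$ has an admissible induced embedding in $F$, then $H$ is an induced subgraph of $\Gamma$.
\end{claim}

\begin{proof}
Call an edge of $H$ \emph{lost} if it is neither inside a chosen clump nor represented by an edge of $G$. We assign each lost edge to one of its ends, as follows.
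\begin{itemize}
\item An edge leaving a chosen clump goes to an end in a clump. At most $100$ edges leave each clump.
\item An edge inside a pair goes to either end.
\item A lost edge between a pair $\{u,u'\}$ and a vertex $v\in V_1$ goes to its end in the pair. Here $v\in N(u)\triangle N(u')$.
\item If there are lost edges between two pairs, the bipartite graph between them is neither empty nor complete. So one of the pairs, say $\{u,u'\}$, is such that $N(u)\triangle N(u')$ meets the other. These edges go to their ends in $\{u,u'\}$.
\end{itemize}
Each vertex receives at most $3\sqrt\Delta$ edges, and vertices of $V_1$ receive none.

Let $f$ be the embedding. Map each $v\in V_1$ to the plain vertex $f(v)$. Give the other vertices of $H$ distinct names in $[n]$, consecutive within each clump. The $n$ names now in use are distinct and at most $2^n$, so the product of their differences has fewer than $n^3$ prime factors. Hence they are distinct modulo some prime $q\le n^4$.

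Map a vertex $u\notin V_1$ with name $i$ to $(y,i,q,R,J)$. Here $R$ consists of the residues of the names of the other ends of the edges assigned to $u$. If $u$ lies in a pair $a$, then $y=f(a)$ and $J=\emptyset$. If $u$ lies in a clump, then $y=*$ and $i+J$ is the set of names of its neighbours in that clump. On the image, (E1) gives exactly the edges represented in $G$, (E2) the lost edges, and (E3) the edges inside clumps.
\end{proof}

We now prepare the second moment estimate. Put $\alpha=\log\frac1p$ and $\beta=\log\frac1{1-p}$, so that $\alpha\ge\beta\ge p$ and
$$
\log M=\tfrac12\big(\Delta(\alpha-\beta)+(n-1)\beta\big).
$$
For a non-empty $S\subseteq V(G)$ write $s=|S|$ and $s_i=|S\cap V_i|$. Note that $s_1+2s_2\le n$. Give each edge of $G[S]$ the price $\alpha$ and each non-edge the price $\beta$. Let $c(S)$ be the total price, and set
$$
w(S)=e^{c(S)}(e^\eps M)^{-s_1}M^{-2s_2/3}.
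$$
The \emph{blocks} of $S$ are the components of $G[S]$ in the sparse case; in the dense case $S$ is a single block. Let $k=k(S)$ be the number of blocks.

\begin{claim}\label{cl:weight}
$w(S)\le n^{-10k}\exp\big(-\frac\eps2s-\frac p{100}s(n-s)\big)$.
\end{claim}

\begin{proof}
Charge the price of each edge or non-edge to its two ends. It is split equally if both ends lie in the same $V_i$; otherwise the end in $V_1$ pays three quarters. For $v\in S$, let $d_i$ be its number of neighbours in $S\cap V_i$, and put $\delta(v)=\Delta-d_1-2d_2\ge0$. A vertex $v\in V_1$ pays
$$
\Big(\frac{d_1}2+\frac{3d_2}4\Big)(\alpha-\beta)+\Big(\frac{s_1-1}2+\frac{3s_2}4\Big)\beta
\le\log M-\frac{\delta(v)}2(\alpha-\beta)-\frac p4(n-s),
$$
since $n-s_1-\frac32s_2\ge\frac12(n-s)$. A vertex of $V_2$ pays
$$
\Big(\frac{d_1}4+\frac{d_2}2\Big)(\alpha-\beta)+\Big(\frac{s_1}4+\frac{s_2-1}2\Big)\beta\le\frac12\log M .
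$$
Thus $-\log w(S)$ is at least a sum in which each $v\in S$ contributes $\frac\eps2+\frac p{100}(n-s)$ plus a non-negative surplus. For $v\in V_1$ the surplus is at least
$$
\frac\eps2+\frac p5(n-s)+\frac{\delta(v)}2(\alpha-\beta).
$$
For $v\in V_2$ it is at least $\frac16\log M-\frac\eps2-\frac{pn}{100}$, which exceeds $10\log n$ by \eqref{eq:M}.

It remains to check that every block $Q\subseteq V_1$ has total surplus at least $10\log n$. In the dense case, the term $\eps/2$ suffices if $s\ge n/2$, and otherwise $\frac p5(n-s)\ge\Delta/10\ge10\log n$. In the sparse case, the term $\eps/2$ suffices if $|Q|>n^{1/5}$. Otherwise we use that $Q$ is not a clump, by maximality. This gives $\sum_{v\in Q}\delta(v)>100$, while $\alpha-\beta\ge\frac12\log n$.
\end{proof}

Put $\eta=\Delta^{-0.9}$.

\begin{claim}\label{cl:aut}
If $s>(1-\eta)n$, then $G[S]$ has at most $n^k\exp(O(n\Delta^{-0.4}\log\Delta))$ automorphisms.
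\end{claim}

\begin{proof}
From $s_1+2s_2\le n$ we see that at most $2\eta n$ vertices of $H$ lie outside $S\cap V_1$. At most $8n\Delta^{-0.4}$ vertices have $\sqrt\Delta/4$ or more neighbours among these. Let $Y$ consist of the remaining vertices of $S\cap V_1$. By the maximality of $V_2$, the neighbourhoods of any two vertices of $Y$ differ in at least $\sqrt\Delta/2$ elements of $S\cap V_1$. In particular, all but at most one of them have at least $\sqrt\Delta/4$ neighbours there.

Let $R$ be a $\Delta^{-0.4}$-random subset of $S\cap V_1$. Call $v\in Y$ \emph{identified} if $N(v)\cap R$ is non-empty and differs from $N(v')\cap R$ for all other $v'\in Y$. Only those $v'$ that share a neighbour with $v$ matter. So, apart from the one exception, each $v\in Y$ fails to be identified with probability at most $(1+\Delta^2)e^{-\Delta^{0.1}/4}\le1/\Delta$.

Let $Z$ consist of $R$ and all vertices of $S$ that are not identified, and fix $R$ so that $|Z|=O(n\Delta^{-0.4})$. An automorphism fixing $Z$ pointwise is the identity, so it suffices to count the possible restrictions to $Z$. In the dense case there are at most $n^{|Z|}\le\Delta^{10|Z|}$ of them. In the sparse case we use that $Z$ dominates $G[S]$. Within each component, $Z$ can therefore be ordered so that every vertex but the first is within distance $3$ of an earlier one. This leaves at most $n^k\Delta^{4|Z|}$ possibilities.
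\end{proof}

Let $\mathrm{emb}(S)$ be the number of induced embeddings of $G[S]$ in $G$.

\begin{claim}\label{cl:sum}
$\sum_{S\ne\emptyset}\mathrm{emb}(S)\,w(S)\le n^{-7}$.
\end{claim}

\begin{proof}
Let $D=\Delta$ in the sparse case and $D=n$ in the dense case, so that $D\le\Delta^{10}$. A vertex of $G$ lies in at most $(e\Delta)^j$ connected sets of size $j$. Hence at most $n^k(2eD)^s$ sets have $s$ vertices and $k$ blocks, and each has $\mathrm{emb}(S)\le n^kD^s$. If $s\le(1-\eta)n$, then
$$
\frac p{100}(n-s)\ge\frac{\Delta^{0.1}}{100}\ge\log(4eD^2).
$$
By Claim \ref{cl:weight}, these sets contribute at most $\sum_{k,s\ge1}n^{-8k}2^{-s}\le2n^{-8}$.

If $s>(1-\eta)n$, there are at most $(e/\eta)^{2\eta n}$ choices for $S$ and its image. By Claims \ref{cl:weight} and \ref{cl:aut}, these sets contribute at most
$$
n^{-9}\exp\big(O(n\Delta^{-0.4}\log\Delta)-\eps n/4\big)\le n^{-9}.\qedhere
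$$
\end{proof}

We can now finish the proof. Let $X$ count the admissible induced embeddings of $G$ in $F$, and let $Y$ count the ordered pairs of them whose images intersect.

Consider admissible maps $f,g$ with intersecting images, and let $S=g^{-1}(f(V(G)))$. Both can be induced embeddings only if $\phi=f^{-1}\circ g$ is an induced embedding of $G[S]$ in $G$. In that case the probability that both are is $e^{c(S)}$ times the product of the individual probabilities. Given $f$, $S$ and $\phi$, the proportion of admissible maps $g$ that produce them is at most $(|U_1|-n)^{-s_1}(|U_2|-n)^{-s_2}$. Claim \ref{cl:sum} thus gives
$$
\mathrm{Var}\,X\le\E Y\le n^{-7}(\E X)^2 .
$$
By the inequalities of Chebyshev and Markov, the event $\mathcal B$ that $X>0$ and $Y\le16n^{-7}X^2$ has probability at least $1/2$.

Given an outcome in $\mathcal B$ and a pair $e$ of vertices of $F$, let $a_e$ be the proportion of the $X$ embeddings whose image contains $e$. Then $\sum_ea_e^2\le\binom n2Y/X^2\le8n^{-5}$. Any outcome with $X=0$ differs from the given one on a pair inside each image, so the sum of $a_e$ over the pairs where they differ is at least $1$. Theorem \ref{thm:tal} yields $\Pr[X=0]\le2e^{-n^5/32}$.

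There are fewer than $2^{n^2}$ graphs $H$. Hence some $F$ satisfies the hypothesis of Claim \ref{cl:lift} for all of them. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

By \eqref{eq:counting} we may assume that $\Delta$ exceeds a large absolute constant. We may also assume that $n$ is even, since deleting a vertex changes $M$ by a bounded factor and we only use $\Delta\le2n^{0.49}$.

Let $\Gamma$ be an induced universal graph for $\calH(n,\Delta)$ with $\ell$ vertices. We may assume $\ell\le M$. Fix an induced embedding in $\Gamma$ of each member of the family $\calF$ from Lemma \ref{lem:family}. Choose $H\in\calF$ uniformly at random, and let $X_v$ be the image of $v$. The vector $X=(X_1,\dots,X_n)$ determines $H$, so $\Ent(X)=\log|\calF|$. Put
$$
K=n\log\ell-\log|\calF|,
$$
and note that $K\le n\log\Delta$. Our aim is to show that $K$ is not much smaller than $\frac n2\log\Delta$.

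\subsection{The exposure process}

We expose $X$ through \emph{questions}. A question to a vertex $w$ asks for the value of a function of $X_w$. The \emph{history} consists of all random choices, questions and answers so far. We write $\Pr_*,\E_*,\Ent_*,\Inf_*$ for quantities computed in the conditional distribution given the current history.

If a question to $w$ has answer $a$, its \emph{cost} is $\Ent_*(a)$ and its \emph{leak} is $\sum_{v\ne w}\Inf_*(a;X_v)$. In expectation, the question lowers both $\Ent_*(X_w)$ and $\Ent_*(X)$ by its cost. It therefore lowers $\sum_v\Ent_*(X_v)-\Ent_*(X)$ by its leak. This difference is non-negative and initially at most $K$, so
\begin{equation}\label{eq:leak}
\E[\text{total leak}]\le K .
\end{equation}

The process runs in rounds $m=n,n-1,\dots,\lceil3200n/\Delta\rceil$. In round $m$ there is a set $T$ of $m$ \emph{closed} vertices, and $X_u$ is known for all $u$ in $S=[n]\setminus T$. So for $w\in T$ the set $N(w)\cap S$ is a function of $X_w$. Each closed vertex has a known \emph{core} $C_w\subseteq N(w)\cap S$, which is initially empty. Put
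$$
b=\Delta m/n,\qquad t=\lfloor b/16\rfloor\ge200 .
$$
The round is \emph{early} if $b\ge\log^2\Delta$, and \emph{late} otherwise. Set $\kappa=\log\Delta$ in early rounds and $\kappa=\Delta n^{3/t}$ in late rounds. Note that $\kappa$ never decreases during the process.

A round repeats the following two steps until a vertex is opened.

\medskip\noindent\emph{Cleaning.} As long as there are $w\in T$ and a non-empty $B\subseteq S\setminus C_w$ with $\Pr_*[B\subseteq N(w)]\ge\kappa^{-|B|}$, pick such a pair by a fixed rule and ask $w$ whether $B\subseteq N(w)$. If so, add $B$ to $C_w$. No pair is picked twice, so this stops. Afterwards,
\begin{equation}\label{eq:spread}
\Pr\nolimits_*[B\subseteq N(w)\setminus C_w]\le\kappa^{-|B|}\qquad\text{for all }w\in T,\ B\subseteq S .
\end{equation}

\noindent\emph{Action.} Choose $w'\in T$ uniformly. Independently, choose one of the following actions, with probability proportional to its weight.
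\begin{itemize}
\item \emph{Opening}, with weight $1$. Ask for $X_{w'}$, remove $w'$ from $T$, and end the round.
\item In early rounds only, for each integer $0\le j\le\log_2\Delta$, a \emph{$j$-probe}, with weight $r_j=404\cdot2^j/t$. Choose a $2^{-j}$-random set $R\subseteq S$ and ask for $N(w')\cap R$.
\end{itemize}

The \emph{schedule} is the sequence of all actions, vertices $w'$ and sets $R$. It is independent of $H$. In particular, conditioning on its future does not affect $\Pr_*$, and in round $m$ the set $T$ is a uniform $m$-set independent of $H$. \emph{Time $m$} is the moment in round $m$ just before the opened vertex is chosen.

For $u\in S$ let
$$
d_u=|\{w\in T:u\in N(w)\setminus C_w\}| .
$$
As $H$ is regular, $d_u=\Delta-|N(u)\cap S|-|\{w\in T:u\in C_w\}|$, so $d_u$ is determined by the history. Let $A=\{u\in S:d_u\ge t\}$ be the set of \emph{active} vertices, and let $A_m$ be its value at time $m$.

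\subsection{Active vertices cause leaks}

\begin{claim}\label{cl:leak}
The expected total leak in round $m$ is at least
$$
\frac1m\Big(\Big(\frac12-\frac1\kappa\Big)\E|A_m|-O(\Delta^2)\Big).
$$
\end{claim}

\begin{proof}
Fix the history after a cleaning step in round $m$. For $w\in T$ put $Z_w=(N(w)\cap A)\setminus C_w$. This is a function of $X_w$, and each $u\in A$ lies in exactly $d_u$ of these sets.

For distinct $w,w'\in T$, let $P$ be the conditional joint law of $(X_w,X_{w'})$, and let $Q$ be the product of its marginals. Define
$$
s=|Z_w\cap Z_{w'}|,\qquad\sigma=\sum_{u\in Z_w\cap Z_{w'}}\frac1{d_u}\le\frac st .
$$
We apply \eqref{eq:dv} with $f=\max\{1-\sigma,0\}$, and sum over the ordered pairs $(w,w')$.

Under $P$ we have $s\le100$, and so $\sigma\le1/2$. Then
$$
\log f\ge\sum_{u\in Z_w\cap Z_{w'}}\log\Big(1-\frac1{d_u}\Big)-\frac4{t^2}\binom s2 .
$$
Indeed, this is an equality if $s\le1$, and otherwise it follows from $\log(1-\sigma)\ge-\sigma-\sigma^2$. Expanding the logarithm shows that $d(d-1)\log(1-1/d)\ge\frac12-d$ for $d\ge2$. Hence
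$$
\sum_{w\ne w'}\E_P\log f\ge\sum_{u\in A}\Big(\frac12-d_u\Big)-\frac4{t^2}\E_*\Xi,
\qquad\text{where}\quad\Xi=\sum_{\substack{w,w'\in T\\ w\ne w'}}\binom{|N(w)\cap N(w')|}2 .
$$

For the second term of \eqref{eq:dv} we use $1-f\ge\sigma-\frac st\mathbf 1_{s>t}$. The numbers $q_{wu}=\Pr_*[u\in Z_w]$ satisfy $\sum_wq_{wu}=d_u$, and $q_{wu}\le1/\kappa$ by \eqref{eq:spread}. So
$$
\sum_{w\ne w'}\E_Q\sigma=\sum_{u\in A}\frac1{d_u}\Big(d_u^2-\sum_wq_{wu}^2\Big)\ge\sum_{u\in A}\Big(d_u-\frac1\kappa\Big).
$$
Writing $\Psi=\sum_{w\ne w'}\E_Q\big[\frac st\mathbf 1_{s>t}\big]$, we conclude that the expected leak of an opening is
\begin{equation}\label{eq:open}
\frac1m\sum_{w\ne w'}\Inf_*(X_w;X_{w'})\ge\frac1m\Big(\Big(\frac12-\frac1\kappa\Big)|A|-\frac4{t^2}\E_*\Xi-\Psi\Big).
\end{equation}

In a late round, fixing $Z_{w'}$ and using \eqref{eq:spread} gives $Q(s>t)\le\binom\Delta t\kappa^{-t}\le n^{-3}$. Hence $\Psi\le1$.

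In an early round the probes pay for $\Psi$. Consider a probe of $w'$ with the set $R$. Under $P$, the set $N(w)\cap N(w')\cap R$ always has at most $100$ elements. Applying \eqref{eq:dv} to the indicator of this event, the answer has mutual information at least $Q(|Z_w\cap Z_{w'}\cap R|>100)$ with $X_w$. If $s>t$, there is a permitted $j$ with $101\le2^{-j}s<202$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. So a $2^{-j}$-random set contains more than $100$ of the $s$ common elements with probability at least $1/2$. Moreover, $r_j/2>s/t$. It follows that
$$
\sum_jr_j\cdot(\text{expected leak of a $j$-probe})\ge\Psi/m .
$$

Let $r$ be the total weight of all actions. In both cases, the expected leak of the next action is at least
$$
\frac1r\cdot\frac1m\Big(\Big(\frac12-\frac1\kappa\Big)|A|-\frac4{t^2}\E_*\Xi-1\Big).
$$
Now $1/r$ is the probability that this action is the opening. Summing over all actions of the round, we therefore get the expected value of the second factor at time $m$. Finally, $H$ has at most $8\Delta^4$ four-cycles, so $\E\,\Xi\le32\Delta^4(m/n)^2=O(\Delta^2t^2)$.
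\end{proof}

\subsection{Most vertices are active}

Fix $m$. At time $m$, put $\lambda_w=\log\ell-\Ent_*(X_w)$. Let
$$
\gamma=\gamma_m=\frac{\log\kappa}{\log n}+\frac{\log\Delta}{\max\{b,\log^2\Delta\}}+\frac1b .
$$
We first show that little has been learnt about the closed vertices.

\begin{claim}\label{cl:cost}
$\E\sum_{w\in T}\lambda_w=O(\gamma m\Delta\log n)$.
\end{claim}

\begin{proof}
Condition on the order in which the vertices are opened, which fixes $T$. We have $\sum_{w\in T}\Ent_*(X_w)\ge\Ent_*(X)$. The expectation of the right side is $\log|\calF|$ minus the expected total cost so far. The questions to any one vertex of $S$ have expected total cost at most $\log\ell$. Hence
$$
\E\sum_{w\in T}\lambda_w\le K+\sum_{w\in T}\E[\text{cost of the questions to $w$ so far}].
$$
Here $K\le n\log\Delta\le m\Delta\log n/b$.

A cleaning question answered positively with probability $x\ge\kappa^{-|B|}$ costs
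$$
h(x)\le x\log(e/x)\le x|B|\log(e\kappa),
$$
and $x|B|$ is the expected growth of the core. As $|C_w|\le\Delta$ and $\kappa$ never decreases, the cleaning questions to $w$ have expected total cost at most $\Delta\log(e\kappa)$.

A $j$-probe of $w$ costs at most $\sum_{u\in R}h(\Pr_*[u\in N(w)])$. By the concavity of $h$, the average of this over $R$ is at most $2^{-j}nh(\Delta/n)\le2^{-j}\Delta\log n$. In an early round $m'$, with $b'=\Delta m'/n$, the expected number of $j$-probes of $w$ is $r_j/m'=O(2^j/(m'b'))$. Summing over $j$ and over the early rounds $m'\ge m$, the probes of $w$ have expected total cost
$$
O\Big(\frac{\log\Delta}{\max\{b,\log^2\Delta\}}\,\Delta\log n\Big).\qedhere
$$
\end{proof}

Define $\psi(x)=\int_0^1\min\{1,x/y\}\,dy$. This function is increasing and subadditive, and $\psi(x)=x\log(e/x)$ for $0<x\le1$.

\begin{claim}\label{cl:active}
$\E|A_m|\ge n-m-O(\psi(\gamma)n)$.
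\end{claim}

\begin{proof}
For a fixed $H$ and an edge $wu$ of $H$, let $\rho_{wu}$ be the probability over the schedule that $u\in C_w$ at time $m$, conditioned on $w\in T$ at that time. Let $\pi_u$ be the $\lceil3\Delta/4\rceil$-th largest of the numbers $\rho_{wu}$, $w\in N(u)$. For $0<y\le1$ put $U_y=\{u:\pi_u\ge y\}$. The main step is to prove
\begin{equation}\label{eq:Uy}
\E|U_y|=O(\gamma n/y).
\end{equation}

Let $L=\lceil3/y\rceil$. For each $w\in[n]$ and $i\in[L]$, sample a schedule conditioned on $w$ being closed at time $m$. Sample also a $\frac15$-random set $W\subseteq[n]$. All these choices are independent of each other and of $H$. Let $S_{w,i}$, $C_{w,i}$ and $\lambda_{w,i}$ be the values of $S$, $C_w$ and $\lambda_w$ at time $m$ under the schedule indexed by $(w,i)$. Note that $S_{w,i}$ depends only on that schedule.

Given the schedules and $W$, we try to guess $H$ by the following random procedure.
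\begin{enumerate}[(i)]
\item Choose a uniform subset $U\subseteq W$, and a uniform vertex $x_u\in V(\Gamma)$ for each $u\in U$.
\item For each $w\notin W$ and $i\in[L]$, choose a uniform vertex $x\in V(\Gamma)$, and join $w$ to a uniform subset of $\{u\in U\cap S_{w,i}:xx_u\in E(\Gamma)\}$.
\item If possible, complete the result uniformly at random to a graph with $n\Delta/2$ edges.
\end{enumerate}
Let $g(H)$ be the probability that the output is $H$. Since $\sum_Hg(H)\le1$, we have $\log|\calF|\le\E\log(1/g(H))$.

To bound $g(H)$ from below, suppose that (i) chooses $U=U_y\cap W$ and $x_u=X_u$ for all $u\in U$. This has probability at least $2^{-n}\ell^{-|U|}$. Under the schedule $(w,i)$, the conditional law of $X_w$ at time $m$ is supported on at least $\ell e^{-\lambda_{w,i}}$ vertices of $\Gamma$. Each of them is adjacent to $X_u$ for all $u\in C_{w,i}$, and for at most $\Delta$ vertices $u\in S_{w,i}$. So (ii) picks the set $C_{w,i}\cap U$ with probability at least $e^{-\lambda_{w,i}}2^{-\Delta}$. Suppose that this happens for all $(w,i)$, and let $z$ be the number of distinct edges obtained. The number of completions in (iii) is
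$$
\binom{\binom n2-z}{n\Delta/2-z}\le\binom{\binom n2}{n\Delta/2}p^z\le M^np^z .
$$
Altogether,
$$
\E z\cdot\log\frac1p-\E|U|\log\ell\le n+\big(n\log M-\log|\calF|\big)+\sum_{w,i}(\E\lambda_{w,i}+\Delta).
$$

For each $i$ we have $\sum_w\E\lambda_{w,i}=\frac nm\E\sum_{w\in T}\lambda_w$. By Claim \ref{cl:cost} and Lemma \ref{lem:family}, the right side is thus $O(L\gamma n\Delta\log n)$.

On the left side, $\E|U|=\frac15\E|U_y|$, and $\log\ell\le0.55\Delta\log(1/p)$ by \eqref{eq:M}. Each $u\in U_y$ has at least $3\Delta/4$ neighbours $w$ with $\rho_{wu}\ge y$. For each of them, $u\in\bigcup_iC_{w,i}$ with probability at least $1-e^{-3}>0.95$. Independently, $u\in W$ and $w\notin W$ with probability $4/25$. No edge is counted twice, as it has just one end in $W$. Hence $\E z\ge0.114\Delta\,\E|U_y|$, and the left side is at least $0.004\Delta\log(1/p)\,\E|U_y|$. Since $\log(1/p)\ge\frac12\log n$, this proves \eqref{eq:Uy}.

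Integrating over $y$, and using also $|U_y|\le n$, we get $\E\sum_u\pi_u=O(\psi(\gamma)n)$.

Now fix $H$ and $u$. The set $B$ of neighbours $w$ of $u$ with $\rho_{wu}\le\pi_u$ has more than $\Delta/4$ elements. So $|B\cap T|$ is hypergeometric with mean at least $b/4$, and by Chebyshev's inequality it is less than $b/8$ with probability at most $16/b$. The expected number of $w\in B\cap T$ with $u\in C_w$ is at most $b\pi_u$, so this number exceeds $b/16$ with probability at most $16\pi_u$. If neither event occurs and $u\in S$, then $d_u\ge b/16$. Therefore
$$
\Pr[u\notin A_m\mid H]\le\frac mn+\frac{16}b+16\pi_u .
$$
As $1/b\le\psi(\gamma)$, summing over $u$ proves the claim.
\end{proof}

We can now finish the proof. By \eqref{eq:leak} and Claims \ref{cl:leak} and \ref{cl:active},
$$
\frac Kn\ge\sum_m\frac1m\Big(\frac12-\frac1\kappa-\frac mn-O\Big(\frac{\Delta^2}n+\psi(\gamma_m)\Big)\Big),
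$$
where the sum is over all rounds. We have $\sum_m1/m=\log\Delta+O(1)$, $\kappa\ge\log\Delta$ and $\Delta^2/n=O(n^{-0.02})$. Hence
$$
\frac Kn\ge\frac12\log\Delta-O\Big(1+\sum_m\frac{\psi(\gamma_m)}m\Big).
$$
In early rounds $\gamma_m=O\big(\frac{\log\log\Delta}{\log n}+\frac{\log\Delta}b\big)$. In late rounds $\gamma_m=O\big(\frac{\log\Delta}{\log n}+\frac1{\log\Delta}+\frac1b\big)$, and the sum of $1/m$ over these rounds is $O(\log\log\Delta)$. For the terms involving $\log n$ we use that $\psi(x)=O(x\log\log n)$ when $x\ge1/\log n$. The other terms contribute $O(1)$ in total, because $\psi(x)\le2\sqrt x$. Thus
$$
\sum_m\frac{\psi(\gamma_m)}m=O\Big(1+\frac{\log\Delta\,(\log\log n)^2}{\log n}\Big).
$$
Together with Lemma \ref{lem:family}, this gives
$$
\log\ell=\frac{K+\log|\calF|}n\ge\log M-O\Big(1+\frac{\log\Delta\,(\log\log n)^2}{\log n}\Big),
$$
which is Theorem \ref{thm:lower}. \qed

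\subsection{The remaining gap}

We conjecture that $g_v(\calH(n,\Delta))=(1+o(1))M$ whenever $\Delta\to\infty$ and $\Delta\le(n-1)/2$. Theorem \ref{thm:upper} is the upper half of this statement. Theorem \ref{thm:lower} falls short of the lower half in two respects. First, it loses a constant factor even when $\Delta$ is small, partly because we use the degree of a vertex only after it has been opened. Second, it is tight up to a constant factor only for $\Delta\le n^{1/(\log\log n)^2}$. The exponent $0.49$ can be replaced by any constant below $1/2$, but the proof relies on bounded codegrees, and for $\Delta\ge\sqrt n$ a factor of order $\sqrt\Delta$ remains between \eqref{eq:counting} and Theorem \ref{thm:upper}.

\begin{thebibliography}{99}
\small
\bibitem{aahks} M.~Abrahamsen, S.~Alstrup, J.~Holm, M.~B.~T.~Knudsen and M.~St\"ockel. Near-optimal induced universal graphs for bounded degree graphs. \emph{ICALP 2017}, 128:1--128:14.
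\bibitem{ar} D.~Adjiashvili and N.~Rotbart. Labeling schemes for bounded degree graphs. \emph{ICALP 2014}, 375--386.
\bibitem{alon} N.~Alon. Asymptotically optimal induced universal graphs. \emph{Geom. Funct. Anal.} 27 (2017), 1--32.
\bibitem{an} N.~Alon and R.~Nenadov. Optimal induced universal graphs for bounded-degree graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019), 61--74.
\bibitem{aktz} S.~Alstrup, H.~Kaplan, M.~Thorup and U.~Zwick. Adjacency labeling schemes and induced-universal graphs. \emph{STOC 2015}.
\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021), 795--815.
\bibitem{babai} L.~Babai. On the order of uniprimitive permutation groups. \emph{Ann. of Math.} 113 (1981), 553--568.
\bibitem{butler} S.~Butler. Induced-universal graphs for graphs with bounded maximum degree. \emph{Graphs Combin.} 25 (2009), 461--468.
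\bibitem{elo} L.~Esperet, A.~Labourel and P.~Ochem. On induced-universal graphs for the class of bounded-degree graphs. \emph{Inform. Process. Lett.} 108 (2008), 255--260.
\bibitem{gpw} M.~G\"o\"os, T.~Pitassi and T.~Watson. Query-to-communication lifting for BPP. \emph{FOCS 2017}.
\bibitem{knr} S.~Kannan, M.~Naor and S.~Rudich. Implicit representation of graphs. \emph{SIAM J. Discrete Math.} 5 (1992), 596--603.
\bibitem{lw} A.~Liebenau and N.~Wormald. Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph. \emph{J. Eur. Math. Soc.} 26 (2024), 1--40.
\bibitem{mw1} B.~D.~McKay and N.~C.~Wormald. Asymptotic enumeration by degree sequence of graphs of high degree. \emph{European J. Combin.} 11 (1990), 565--580.
\bibitem{mw2} B.~D.~McKay and N.~C.~Wormald. Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$. \emph{Combinatorica} 11 (1991), 369--382.
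\bibitem{moon} J.~W.~Moon. On minimal $n$-universal graphs. \emph{Proc. Glasgow Math. Assoc.} 7 (1965), 32--33.
\bibitem{radha} J.~Radhakrishnan. An entropy proof of Bregman's theorem. \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.
\bibitem{rado} R.~Rado. Universal graphs and universal functions. \emph{Acta Arith.} 9 (1964), 331--340.
\bibitem{rt} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA 2012}.
\bibitem{rotbart} N.~Rotbart. Erd\H os--R\'enyi random graphs are near-optimal induced-universal graphs for bounded-degree graphs (also titled \emph{Tight adjacency labeling for bounded-degree graphs}). arXiv:2612.16638, 2026.
\bibitem{tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.
\end{thebibliography}

\end{document}
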